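# Voltage-biased quantum wire with strong impurities: adiabatic limit and fate of the bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Luttinger liquid wire with leads and any number of impurities of arbitrary strength is treated at positive temperature, without a small parameter or integrability. For slowly varying contacts, the quantum dynamics is shown to converge to a deterministic delay equation. Its fixed points obey the self-consistency relation obtained from radiative boundary conditions, and we determine their stability. At any finite length, however, the wire forgets its history exponentially fast and the stationary current is a single-valued analytic function of the voltage. The predicted current bistability can therefore only be metastable.

---

Nonlinear transport through a one-dimensional conductor depends on how the reservoirs are attached. Egger and Grabert represented them by radiative boundary conditions for the boson field [1,2]. In their action the four-terminal voltage is a fluctuating zero mode, which Ref. [1] fixed only for very weak and very strong barriers. Later work imposed the boundary conditions self-consistently on the mean densities of an infinite wire. Together with the exact solution for one impurity [3,4], this gives a current-voltage curve that becomes S-shaped for $g\lesssim0.2$ [5]. In this Letter we derive the self-consistent theory from a Hamiltonian, for any number of impurities of any strength. We also obtain its time-dependent form and show what remains of the bistability at finite length.

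Our Hamiltonian is that of the inhomogeneous Luttinger liquid [6], whose nonlinear current at finite length has been computed to lowest order in the impurity strength [7]. The proofs of relaxation for nonlinear systems in a boson bath in Refs. [8] likewise need a small parameter. We avoid one by letting rare thermal fluctuations switch the impurities off. The use of noise as a control is borrowed from the ergodic theory of classical stochastic systems [9], and the switching mechanism is that of random dynamical decoupling [10].

We consider spinless electrons and set $\hbar=k_B=1$. The clean wire is described by

$$H_0=\frac{v_F}{2}\int dx\left[\Pi^2+\frac{(\partial_x\theta)^2}{g(x)^2}\right].\tag{1}$$

With $\Phi=2\sqrt\pi\,\theta$, the excess density is $\partial_x\Phi/2\pi$ and the current is $-e\,\partial_t\Phi/2\pi$. The profile $g(x)$ is piecewise $C^1$, bounded away from zero, and equal to $g_\infty$ for $|x|>L/2$. Fermi-liquid leads have $g_\infty=1$. We admit other values because the homogeneous wire will be needed as well.

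The impurities contribute a finite sum

$$H_I=\sum_j\lambda_j\cos(\Phi_j+\alpha_j),\qquad \Phi_j=\int dx\,f_j(x)\Phi(x).\tag{2}$$

The real smooth functions $f_j$ are supported in the wire, and their width is the ultraviolet cutoff. The integer $m_j=\int f_j\ge1$ is the number of electrons backscattered in one event. The parameters may depend on time, and $\Lambda=\sum_j\sup_t|\lambda_j|$ is finite but arbitrary.

An observable $O$ will mean a product of operators $e^{\pm i\Phi_j}$, or a linear combination of such products. Since $\lambda_j=0$ is allowed, this includes the $2k_F$ density anywhere in the wire. It also includes the force

$$F=\sum_jm_j\lambda_j\sin(\Phi_j+\alpha_j).$$

In lead $r=1,2$, the field is the sum of an outgoing wave and an incoming wave $\varphi_r$. The *reservoirs* prepare the $\dot\varphi_r$ in independent Gaussian states with mean $-eU(t)/2$ and symmetrized spectrum $\pi g_\infty\Omega\coth(\Omega/2T_r)$. Throughout, $T_1,T_2>0$. A *history* consists of a bounded voltage $U(t)$ and parameters $\lambda_j(t),\alpha_j(t)$, with the impurities absent before some finite time.

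The first of our two results concerns a *finite wire* with arbitrary contacts. If two histories agree after time $t_0$, their expectation values satisfy

$$\big|\langle O(t)\rangle_1-\langle O(t)\rangle_2\big|\le C\,e^{-(t-t_0)/t_m}.\tag{3}$$

The memory time $t_m$ is finite for every $\Lambda$ and does not depend on the voltage. For constant parameters, $\langle O(t)\rangle$ therefore has a limit independent of the history, and this limit is analytic in $U$ in a strip around the real axis. For $g_\infty=1$ the stationary current is

$$I=\frac{e^2}{2\pi}(U-V_4),\qquad eV_4=2\pi\langle F\rangle ,\tag{4}$$

where $V_4$ is the four-terminal voltage. For the homogeneous wire $g\equiv g_0$ we write $\omega$ in place of $eU$, and denote the stationary values by $O_0(\omega)$ and $F_0(\omega)$.

The second and main result concerns *adiabatic contacts*. Let $g$ be smooth and even, with $g=g_0$ near $x=0$ and $g_\infty=1$. Stretch the profile to $g(x/D)$ while keeping the impurities fixed, and switch them on at $t=0$ with constant parameters. Apply a smooth voltage $U(t/D)$ that vanishes in the distant past. Let $e\,\omega_c(\tau)/2\pi$ be the current that would flow at $x=0$ and $t=D\tau$ in the clean wire.

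Let $R(\Omega)$ be the plasmon reflection amplitude of one unstretched contact, seen from $x=0$, and put

$$K(\tau)=\int\frac{d\Omega}{2\pi}\,e^{-i\Omega\tau}\,\frac{4\pi g_0R(\Omega)}{1-R(\Omega)}.\tag{5}$$

Then, for every $\tau>0$,

$$\lim_{D\to\infty}\langle O(D\tau)\rangle=O_0(\omega(\tau)),\qquad \omega(\tau)=\omega_c(\tau)-\int_0^\tau d\tau'\,K(\tau-\tau')\,F_0(\omega(\tau')).\tag{6}$$

Moreover, the four-terminal voltage does not fluctuate on this time scale. If $\psi$ is the state vector and $\hat F$ the Heisenberg force, then for all $0\le\tau_a<\tau_b$

$$\lim_{D\to\infty}\Big\|\Big[\frac1D\int_{D\tau_a}^{D\tau_b}\!dt\,\hat F(t)-\int_{\tau_a}^{\tau_b}\!d\tau\,F_0(\omega(\tau))\Big]\psi\Big\|=0.\tag{7}$$

We begin the proofs with *wave propagation* in the clean wire. Introduce the travel time $y=\int g\,dx/v_F$ and put $P=\partial_t\Phi$, $Q=g^{-1}\partial_y\Phi$. For a classical solution, $\mathcal E=(P^2/g+gQ^2)/2$ obeys

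$$\partial_y\mathcal E=\partial_t(PQ)+\frac{\partial_yg}{2g}\Big(gQ^2-\frac{P^2}{g}\Big),\qquad |PQ|\le\mathcal E .\tag{8}$$

Let $\Gamma$ be the total variation of $\ln g$. By Gronwall's inequality, $\int\mathcal E\,dt$ at one point is at most $e^\Gamma$ times the same integral at another point, with the interval enlarged at both ends by the travel time between the points. This is the sideways energy estimate for strings, cf. Ref. [11].

Without incoming waves, $\mathcal E$ at a contact is the outgoing energy flux. If $t_w$ is the travel time across the wire, the energy $E$ inside it thus obeys $E(t+3t_w)\le e^\Gamma[E(t)-E(t+3t_w)]$. It therefore decays exponentially.

Let $G_j(x,t)$ be the solution with $G_j=0$ and $\partial_tG_j=v_Ff_j$ at $t=0$. The quantity

$$\int_{-L/2}^{L/2}dx\,\partial_tG_j+\frac{v_F}{g_\infty}\big[G_j(-L/2,t)+G_j(L/2,t)\big]$$

is conserved, so $G_j\to g_\infty m_j/2$ exponentially throughout the wire. With $G_{jk}=\int f_jG_k$, there are consequently $C_0,\mu>0$ such that, for $t\ge0$,

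$$[\Phi_j(t),\Phi_k(0)]=-4\pi iG_{jk}(t),\qquad \big|4\pi G_{jk}(t)-2\pi g_\infty m_jm_k\big|\le C_0e^{-\mu t}.\tag{9}$$

By reciprocity, the free field responds to $\dot\varphi_{1,2}$ with the kernel $(2/g_\infty)G_j(\mp L/2,t)$, which tends to $m_j$. We call a product of operators $e^{\pm i\Phi_j(t)}$ *neutral* if the signed sum of the $m_j$ vanishes. Its exponent then has finite variance, which defines its expectation value. Other products have expectation zero, as usual for the zero mode. In the Hilbert space generated by this state, the $e^{i\Phi_j(t)}$ are strongly continuous unitaries.

The Heisenberg equation adds the term

$$4\pi\sum_j\int_{-\infty}^t ds\,G_j(x,t-s)\,\lambda_j\sin(\Phi_j+\alpha_j)(s)$$

to the free field. Differentiating in $t$ gives Eq. (4) once $\langle\sin(\Phi_j+\alpha_j)\rangle$ has converged. The added term is purely outgoing in the leads. Hence, for $g_\infty=1$, the boundary conditions of Ref. [2] hold at all times:

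$$(v_Fg^{-2}\partial_x\mp\partial_t)\langle\Phi\rangle=\pm eU\qquad\text{at }x=\mp L/2 .$$

Next we regard operators as *functionals of classical phases*. In the interaction picture, write $E_j(t)=e^{i[\Phi_j(t)+u_j(t)]}$, where the real functions $u_j$ contain the mean field. Absorb $\alpha_j$ into a complex $\lambda_j$. An "operator after $t$" is a convergent sum or integral $X[u]$ of products of the $E_j(s)^{\pm1}$ with $s\ge t$. Let $\|X\|$ be its operator norm, maximized over $u$. Let $\mathrm{Lip}_tX$ be its Lipschitz constant with respect to

$$|u-u'|_t=\sup_{j,\;s\ge t}e^{\mu(s-t)}|u_j(s)-u'_j(s)| .$$

The projection $\mathcal N$ onto neutral products is the average over the shifts $u_j\to u_j+m_j\phi$. These shifts are unitarily implemented, so $\mathcal N$ increases neither $\|X\|$ nor $\mathrm{Lip}_tX$.

Let $S(t,t')$ be the evolution operator and $\mathcal S_{t',t}X=S^\dagger XS$. Duhamel's formula gives $\|S[u]-S[u']\|\le(\Lambda/\mu)|u-u'|_{t'}$, and hence

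$$\|\mathcal S_{t',t}X\|\le\|X\|,\qquad \mathrm{Lip}_{t'}(\mathcal S_{t',t}X)\le e^{-\mu(t-t')}\,\mathrm{Lip}_tX+\frac{2\Lambda}{\mu}\|X\|.\tag{10}$$

For $s\le t$, conjugation of $X$ by $E_k(s)^{\pm1}$ merely shifts $u$ by the commutator (9). The constant part of this shift has no effect on a neutral $X$. Thus $[E_k^{\pm1}(s),X]=(X[u+\vartheta]-X[u])E_k^{\pm1}(s)$ with $|\vartheta|_t\le C_0e^{-\mu(t-s)}$. For neutral $X$, the operator $Y_s=i[H_I(s),X]$ therefore obeys

$$\|Y_s\|+\mathrm{Lip}_sY_s\le2\Lambda(1+C_0)\,e^{-\mu(t-s)}\,\mathrm{Lip}_tX.\tag{11}$$

We now extract *classical noise* from the reservoirs. Let $t_I$ be the largest travel time from $x=0$ to the support of an $f_j$, and fix $d>2t_I$. Divide time into cells of length $2d+2\ell$, with $\ell\ge d$ to be chosen. In chronological order, a cell consists of a flank of length $d$, a core of length $\ell$, a second flank, and a buffer of length $\ell$.

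For a smooth function $\chi(t)$, solve the wave equation with $\Phi(0,t)=\chi(t)$ and $\partial_x\Phi(0,t)=0$. The resulting phase $\int f_j\Phi$ at time $t$ depends only on $\chi$ within $t_I$ of $t$. It equals $m_j\chi(t)$ if $\chi$ is linear on that range. We can thus produce two pulses in each cell:

- The ramp $w_j(t)$ vanishes outside the core and the flanks, and equals $m_jt+\mathrm{const}$ in the core.
- The step $w'_j(t)$ vanishes before the core and equals $m_j$ after it.

Convolve both pulses with a Gaussian of width $\epsilon$. By Eq. (8), the incoming $\dot\varphi_r$ that generate them have Fourier transforms bounded by a Gaussian. The prefactor of this bound is unchanged when the contacts are stretched. The thermal spectrum exceeds the vacuum spectrum by $2\pi g_\infty|\Omega|/(e^{|\Omega|/T_r}-1)$, which is positive and decays only exponentially.

Give the convolved pulses of each cell independent Gaussian amplitudes $\zeta,\zeta'$ of variance $\sigma^2$. By Poisson summation and the Schwarz inequality, the covariance of this pulse train is dominated by the thermal excess when $\sigma$ is small, for any number of cells. Subtracting it leaves a covariance at least as large as that of the vacuum, and hence a Gaussian quantum state. As in the coherent-state representation of thermal light [12], every thermal expectation value then equals an expectation in this reduced state, with the train added to $u$ and averaged over the amplitudes.

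Let $\nu$ be the law in which $\zeta$ has the triangular density on $[-\zeta_0,\zeta_0]$ and $\zeta'$ is independent and uniform on $[0,2\pi]$. The Gaussian law of $(\zeta,\zeta')$ is at least $p\nu$ for some $p>0$. We may therefore declare each cell *active*, independently with probability $p$, and draw its amplitudes from $\nu$. The amplitudes of the other cells are held fixed and absorbed into $u$. We write $\mathbb E$ for the average over the active amplitudes.

Both results rest on the following *memory estimate*. For $t_-\le t_0\le t$, define

$$\Delta_t=\mathcal S_{t_-,t}-\mathcal N\mathcal S_{t_0,t},\qquad \|X\|_t=\max\big(\|X\|,\,e^{-\mu\ell}\,\mathrm{Lip}_tX\big).$$

One can choose $\ell,\zeta_0,\epsilon$ so that, whenever $[t_0,t]$ contains $n$ active cells,

$$\|\mathbb E\,\Delta_tX\|\le2^{1-n}\|X\|_t.\tag{12}$$

To prove this, let $a_n$ be the supremum of the left side over all times, parameters and phases, all $X$ with $\|X\|_t\le1$, and all choices of at least $n$ active cells. Then $a_n\le2$, and we set $a_k=2$ for $k\le0$. Constants $C$ in this proof do not depend on $\ell,\zeta_0,\epsilon$.

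Let the latest active cell begin at $t_a$, and let its core end at $t_c$. Then $\Delta_tX=\Delta_{t_a}Z$ with $Z=\mathcal S_{t_a,t}X$. By Eq. (10), once $X$ has been evolved back through the buffer, its Lipschitz constant stays below $1+2\Lambda/\mu$.

Write the pulse of this cell as $\eta+\rho$, where $\eta=\zeta w+\zeta'w'$ is the unconvolved pulse. The error

$$r_\epsilon=\sup_{j,s,\zeta,\zeta'}e^{\mu|s-t_a|}|\rho_j(s)|$$

tends to zero with $\epsilon$. We split $\Delta_{t_a}Z$ into four contributions.

(i) Removing $\rho$ from $Z$ leaves the difference $Z[u+\eta+\rho]-Z[u+\eta]$. Its norm is at most $Cr_\epsilon$ and its Lipschitz constant is at most $C$. It contributes at most $C(r_\epsilon+e^{-\mu\ell})a_{n-1}$.

(ii) Removing $\rho$ from $\Delta_{t_a}$ leaves, by Duhamel's formula, $\int_{t_-}^{t_a}ds\,\Delta_sY_s$ with

$$Y_s=i\big[H_I^{u+\rho}(s)-H_I^u(s),\,\mathcal S_{s,t_a}Z\big],\qquad \|Y_s\|_s\le Cr_\epsilon e^{-\mu(t_a-s)} .$$

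For $s<t_0$, we take $\Delta_s$ to mean $\mathcal S_{t_-,s}$.

(iii) Now $\Delta_{t_a}$ no longer depends on $\zeta,\zeta'$. Let $Z^\circ$ be $Z$ with the impurities switched off in the core. Expand $Z-Z^\circ$ in nested commutators with $H_I$ over the core and the flanks. Every term has at least one vertex in the core. Its $\zeta$ dependence is $e^{i\zeta\xi}$, where $\xi=\sum_a\sigma_aw_{j_a}(t_a')$ and $\sigma_a=\pm1$ are the signs of the vertices at times $t_a'$.

Averaging over $\zeta$ gives $\mathrm{sinc}^2(\zeta_0\xi/2)$, whose integral over $\xi$ is $2\pi/\zeta_0$. Since $\xi$ is linear in the time of a core vertex, with slope $\pm m_j$, we integrate over that time first. The terms of order $k$ are then bounded by $k\,[4\Lambda(d+\ell)]^{k-1}\,4\pi\Lambda/(\zeta_0k!)$. The averaged difference thus has norm at most

$$\delta=\frac{4\pi\Lambda}{\zeta_0}\,e^{4\Lambda(d+\ell)} ,$$

and Lipschitz constant at most $C$. It contributes at most $C(\delta+e^{-\mu\ell})a_{n-1}$.

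(iv) In $Z^\circ$, the amplitude $\zeta'$ enters only as a constant shift after the core. Averaging over it replaces $\mathcal S_{t_c,t}X$ by the neutral operator $X_0=\mathcal N\mathcal S_{t_c,t}X$. Apply Duhamel's formula to the entire evolution before the core. The zeroth-order term $X_0$ cancels between the two parts of $\Delta$, leaving

$$\int_{t_-}^{t_c-\ell}ds\,\Delta_s\,i[H_I(s),X_0].$$

By Eq. (11), the commutator has $\|\cdot\|_s\le Ce^{-\mu(t_c-s)}$.

In (ii) and (iv), a time $s$ lying a distance $z$ before $t_a$ or $t_c$ still has at least $n-1-\lceil z/\ell\rceil$ active cells before it. We average over these and keep the other amplitudes fixed. Altogether,

$$a_n\le C(r_\epsilon+\delta+e^{-\mu\ell})\,a_{n-1}+C\int_0^\infty dz\,e^{-\mu z}\big[r_\epsilon+\mathbf 1_{z>\ell}\big]\,a_{n-1-\lceil z/\ell\rceil}.$$

Assume $a_k\le2^{1-k}$ for $k<n$, and take $\mu\ell\ge2\ln2$. Then $a_n\le2^{1-n}C'(r_\epsilon+\delta+e^{-\mu\ell/2})$. Choosing first $\ell$, then $\zeta_0$, and then $\epsilon$ makes the factor multiplying $2^{1-n}$ at most one. This proves Eq. (12).

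Let us turn to the *finite wire*. If $[t_0,t]$ contains $N$ cells, the mean of $2^{-n}$ is $(1-p/2)^N$. By Eq. (12), $\langle O(t)\rangle$ is thus exponentially close to $\langle\mathcal N\mathcal S_{t_0,t}O\rangle$, which does not involve the impurities before $t_0$.

Two voltages that agree after $t_0$ produce phases differing by $m_j\phi+O(e^{-\mu(s-t_0)})$. The constant drops out by neutrality. After the midpoint of $[t_0,t]$, the remainder can be discarded at exponentially small cost by Duhamel's formula. Before the midpoint, it can be absorbed into $\lambda_j$. This proves Eq. (3). Comparing a history with its time translates shows that the stationary limit exists.

For *analyticity*, let $O_t(U)$ be the expectation value at time $t$ after switching on the impurities at constant $U$. A Dyson term of order $k$ is a neutral product $e^{iB}$ with $B=\sum_a\sigma_a\Phi_{j_a}(t_a)$. It depends on the voltage through $e^{-ieU\beta}$, where

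$$\beta=\sum_a\sigma_am_{j_a}t_a .$$

Let $b(s)$ be the kernel that expresses $B$ through $\dot\varphi_1$. Up to an error of $L^1$ norm $C(k+1)$, it is the step function $\sum_{t_a>s}\sigma_am_{j_a}$, which is supported in $[0,t]$ and has integral $\beta$. Hence $|\beta|\le\sqrt t\,\|b\|_2+C(k+1)$. The variance of $B$ is at least $2\pi g_\infty T_1\|b\|_2^2$.

For $|\mathrm{Im}\,eU|\le1$, each product is therefore bounded by $e^{C(t+k+1)}$, and summing the series gives $|O_t(U)|\le e^{C(t+1)}$. On the real axis, $|O_{t+1}-O_t|\le Ce^{-t/t_m}$ uniformly in $U$. By the three-lines theorem, these differences are summable in a strip of positive width, so the limit is analytic there.

We now come to *adiabatic contacts*. Equation (12) first gives a decoupling formula. For an operator $X$ after $t$, put $X^\natural=\mathcal N\mathcal S_{t-M/2,t}X$. Let $W_1,W_2$ be evolution operators acting before $t-M$, possibly with one insertion of $F$. Then

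$$\big|\langle W_1^\dagger\,(\mathcal S_{t-M,t}X-X^\natural)\,W_2\rangle\big|\le Ce^{-cM}.\tag{13}$$

Indeed, extract pulses only from the cells in $[t-M/2,t]$. They affect $W_{1,2}$ only through their convolved tails, which can be dropped at cost $Ce^{-\mu M/2}$. The average $\mathbb E$ then acts on the middle factor alone, and Eq. (12) applies.

Suppose $X$ involves a bounded time interval. For fixed $M$ and large $D$, all commutators used in the middle factor are those of the homogeneous wire, by causality. Since $p$ can be chosen independently of $D$, so can the constants in Eq. (13).

In the homogeneous wire, Eq. (13) implies *ergodicity*. There the commutator (9) is exactly constant for $t>2t_I$, so for large $M$ the neutral operator $F^\natural(t)$ commutes with everything before $t-M$. For $t-s>M$, we obtain

$$\langle\hat F(t)\hat F(s)\rangle=\langle F^\natural(t)\hat F(s)\rangle+O(e^{-cM}).$$

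The Gaussian state is mixing on neutral products, by the Riemann–Lebesgue lemma. The mean ergodic theorem therefore lets us replace $F^\natural(t)$, averaged over $t$, by its expectation value $F_0+O(e^{-cM})$. Consequently, the stationary mean of

$$X_{M'}=\Big[\frac1{M'}\int_t^{t+M'}ds\,\big(\hat F(s)-F_0\big)\Big]^2\tag{14}$$

tends to zero as $M'\to\infty$.

It remains to treat the waves *reflected by the contacts*. In the flat region, put $q=g_0\Omega/v_F$ and $R=R(D\Omega)$. Matching the two outgoing solutions gives the Fourier-transformed Green function

$$G(x,x';\Omega)=\frac{ig_0}{2\Omega}\Big[e^{iq|x-x'|}+\frac{2R}{1-R}\cos qx\cos qx'-\frac{2R}{1+R}\sin qx\sin qx'\Big].\tag{15}$$

The Riccati equation for the local reflection amplitude changes $\mathrm{artanh}|R|$ at a rate of at most $|g'|/2g$. Hence

$$|R|\le\tanh\Big(\frac12\int_0^\infty dx\,\frac{|g'|}{g}\Big)<1,\qquad R(0)=\gamma\equiv\frac{1-g_0}{1+g_0}.\tag{16}$$

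For a smooth profile, $R$ and all its derivatives decay faster than any power [13]. Thus $K$ is smooth and rapidly decaying, and $\int K=2\pi(1-g_0)$. It vanishes for $\tau<\tau_1$, the round-trip time to the edge of the flat region. In particular, Eq. (6) has a unique solution, constructed in steps of length $\tau_1$.

We prove Eqs. (6) and (7) by induction over these steps. Suppose Eq. (7) holds up to $\tau_*\ge0$, which is trivially true for $\tau_*=0$. Take $t=D\tau$ with $0<\tau\le\tau_*+\tau_1$. Let $X$ be an operator after $t$ that involves a bounded time interval, and let $W=S(t-M,0)$.

By Eq. (13), the expectation value of $X$ in the interacting wire equals $\langle W^\dagger X^\natural W\rangle$ up to $Ce^{-cM}$. The operator $X^\natural$ is a sum of integrals of neutral products $e^{iB}$, converging uniformly in $D$. For each product, Eq. (9) gives

$$W^\dagger e^{iB}W=e^{iB}Y,\qquad Y=W[u+\vartheta]^\dagger W[u],\qquad \vartheta_j(s)=-4\pi\sum_a\sigma_aG_{jj_a}(t_a-s).$$

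The first term of Eq. (15) does not contribute to $\vartheta$, by neutrality. In the other two terms, setting $x=x'=0$ neglects second differences of functions that vary on the scale $D$. These have $L^1$ norm $O(1/D)$. Expanding in $t_a-t$, with an error of the same order, we find

$$\vartheta_j(s)=-\frac{m_j\beta}{D}\,K\Big(\frac{t-s}{D}\Big).$$

Up to $O(1/D)$ in norm, $Y$ is therefore the final value of the solution of

$$\frac{dY}{ds}=\frac{i\beta}{D}\,K\Big(\frac{t-s}{D}\Big)\,Y(s)\hat F(s),\qquad Y(0)=1 .$$

Only times $s\le D\tau_*$ contribute. Divide them into intervals of length $Dh$. Over one interval, $Y$ is multiplied from the right by $1+(i\beta K/D)\int\hat F\,ds+O(h^2)$. This factor acts directly on $\psi$, where Eq. (7) replaces it by a number. Since $Y$ is unitary, the errors simply add. Letting $D\to\infty$ and then $h\to0$ gives

$$\Big\|\Big(Y-\exp\Big[i\beta\int_0^\tau d\tau'\,K(\tau-\tau')F_0(\omega(\tau'))\Big]\Big)\psi\Big\|\to0 .$$

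The mean field of the clean wire has the form $D\Psi(x/D,t/D)$, with $\Psi$ smooth and even in $x$. It thus contributes the phase $e^{-i\beta\omega_c(\tau)}$ to $\langle e^{iB}\rangle$ in the limit. The variance of $B$ tends to its homogeneous value by dominated convergence, because the contacts become transparent at each $\Omega\ne0$ and Eq. (8) bounds the scattering states uniformly.

The two phases combine to $e^{-i\beta\omega(\tau)}$. Hence $\langle W^\dagger X^\natural W\rangle$ tends to the mean of $X^\natural$ in the homogeneous wire with drift $\omega(\tau)$. Letting $M\to\infty$ yields the stationary value of $X$ in that wire. For $X=O$, this is Eq. (6).

For $X=X_{M'}$, it shows that the local time average of $\hat F\psi$ is close to $F_0(\omega(\tau))\psi$, with an error that vanishes as $D\to\infty$ and then $M'\to\infty$. Averaging over $\tau$, the triangle inequality and dominated convergence extend Eq. (7) to $\tau_*+\tau_1$. This completes the induction.

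Let us finally discuss the *bistability*. When the voltage settles to a constant, $\omega_c\to eU$. The fixed points of Eq. (6) then satisfy

$$\omega=e\,[\,U-(1-g_0)V_4\,],\qquad eV_4=2\pi F_0(\omega).\tag{17}$$

This is the self-consistency relation of Ref. [5], with $\omega/eg_0$ as the voltage applied to the infinite wire. Here it holds for any impurity configuration.

The delay equation also decides which fixed points are stable. Put $\mathcal T=1-2\pi g_0F_0'(\omega)$. Along the curve (17),

$$\frac{2\pi}{e}\frac{dI}{d\omega}=\mathcal T,\qquad e\,\frac{dU}{d\omega}=\frac{1-(1-g_0)\mathcal T}{g_0}.$$

By Eq. (5), a perturbation $e^{-i\Omega\tau}$ solves the linearized equation if

$$(2\mathcal T-1)\,R(\Omega)=1.\tag{18}$$

For $g_0<1$ and monotone contacts, Eq. (16) and the maximum principle give $|R|\le\gamma$ in the closed upper half-plane. There is then no growing or neutral mode for $0\le\mathcal T<1/(1-g_0)$. For $\mathcal T>1/(1-g_0)$ there is a growing mode, since $R$ is real on the positive imaginary axis and runs from $\gamma$ to zero. Wherever $\mathcal T>0$, a branch is thus linearly stable if $dI/dU>0$ and unstable if $dI/dU<0$, for every monotone contact shape.

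Suppose two voltage histories lead Eq. (6) to different branches at the same final voltage. Their currents then stay apart for any fixed multiple of $D$ as $D\to\infty$. At each finite $D$, Eq. (3) nevertheless forces them to merge, so the limits of long wire and long time do not commute. Hysteresis loops must also close at slow sweep rates. For $|\dot U|\le\kappa$, freezing the voltage during the last time interval $s$ changes $\langle F\rangle$ by at most $C\kappa s^3$. By Eq. (3), $\langle F\rangle$ is then within $O(\kappa|\ln\kappa|^3)$ of its stationary value.

In conclusion, the self-consistent treatment of the radiative boundary conditions has been shown to be the exact limit of a wire with adiabatic contacts, for arbitrary impurities, while every finite wire has a single analytic current-voltage curve. The proofs require positive temperatures and a fixed ultraviolet cutoff. We have not taken the scaling limit in which $F_0$ for one impurity becomes the integrable result of Refs. [3,4]. Our bound on $t_m$ is far too large for quantitative use. The actual lifetime of the branches, and the stationary current at large finite $D$, remain to be determined.

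---

[1] R. Egger and H. Grabert, Phys. Rev. Lett. **77**, 538 (1996); **80**, 2255(E) (1998).

[2] R. Egger and H. Grabert, Phys. Rev. B **58**, 10761 (1998).

[3] P. Fendley, A. W. W. Ludwig, and H. Saleur, Phys. Rev. B **52**, 8934 (1995). The model is due to C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[4] V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, Nucl. Phys. B **549**, 529 (1999).

[5] R. Egger, H. Grabert, A. Koutouza, H. Saleur, and F. Siano, Phys. Rev. Lett. **84**, 3682 (2000); A. Koutouza, F. Siano, and H. Saleur, cond-mat/0007037.

[6] D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995); V. V. Ponomarenko, *ibid.* **52**, R8666 (1995); I. Safi and H. J. Schulz, *ibid.* **52**, R17040 (1995).

[7] F. Dolcini, H. Grabert, I. Safi, and B. Trauzettel, Phys. Rev. Lett. **91**, 266402 (2003); F. Dolcini, B. Trauzettel, I. Safi, and H. Grabert, Phys. Rev. B **71**, 165309 (2005).

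[8] H. Maassen, J. Stat. Phys. **34**, 239 (1984); V. Jakšić and C.-A. Pillet, Commun. Math. Phys. **178**, 627 (1996); W. De Roeck and A. Kupiainen, *ibid.* **305**, 797 (2011); M. Könenberg, arXiv:1101.1188.

[9] J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet, J. Stat. Phys. **95**, 305 (1999); M. Hairer and J. C. Mattingly, Ann. Math. **164**, 993 (2006). Equation (10) is an inequality of Doeblin–Fortet type.

[10] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005).

[11] S. Cox and E. Zuazua, Indiana Univ. Math. J. **44**, 545 (1995).

[12] R. J. Glauber, Phys. Rev. **131**, 2766 (1963).

[13] In the coordinate $y$, the wave equation for $\Phi/\sqrt g$ is a Schrödinger equation with a smooth potential of compact support. For its reflection amplitude, see P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).
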